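\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\hat{x}}

\title{The LASSO risk for gaussian matrices, by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $x_0\in\R^N$ is observed through $y=Ax_0+w\in\R^n$, where $A$ has independent gaussian entries, and is estimated by the LASSO. Bayati and Montanari determined the almost sure limit of the risk, for every pseudo-Lipschitz loss, when $n/N$ converges.

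We give a short and self-contained proof of their theorem. The optimality conditions express the LASSO exactly as the soft thresholding of $x_0$ plus an explicit noise vector. Outside a negligible event, the density of this vector, once normalized, is at most a power of $N$ times the standard gaussian density. The theorem then follows from the law of large numbers. The proof needs no iterative algorithm, no gaussian comparison inequality, no limit theorem for random matrices, and no control of near-minimizers.
\end{abstract}

\section{Introduction}

Suppose that an unknown signal $x_0\in\R^N$ is measured through a known matrix $A\in\R^{n\times N}$, in the presence of noise $w\in\R^n$:
\[
y=Ax_0+w .
\]
Given $\lambda>0$, the LASSO estimate $\hx$ minimizes
\[
\cost(x)=\tfrac12\|y-Ax\|^2+\lambda\|x\|_1 .
\]
For gaussian $A$ and proportionally growing $n,N$, Bayati and Montanari \cite{BM12} proved that the entries of $\hx$ behave like those of $x_0$ after the addition of gaussian noise and soft thresholding. The noise level and the threshold solve two scalar equations.

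The established proofs are indirect. They study another object, either an algorithm or an auxiliary optimization problem, and transfer the result to $\hx$ by a stability argument. Here we work with the law of the minimizer itself. A single density bound, valid in fixed dimensions, shows that the effective noise inherits every property that a gaussian vector has with overwhelming probability. The first scalar equation then comes from the way this noise is normalized. The second comes from a Poisson weight in the same bound.

\subsection{Definitions}

We write $A^*$ for the transpose of $A$, $\|A\|$ for its operator norm, and $A_S$ for the submatrix with columns in $S$. The standard gaussian density on $\R^N$ is $\phi_N$. The letter $C$ denotes absolute constants, which may change from line to line.

Soft thresholding is the map $\eta(v;\theta)=\mathrm{sign}(v)(|v|-\theta)_+$, applied to vectors entry by entry. It is $1$-Lipschitz in each argument, and
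\begin{equation}\label{eq:prox}
x=\eta(v;\theta)\quad\Longleftrightarrow\quad v-x\in\theta\,\partial\|x\|_1 .
\end{equation}
A function $\psi:\R^2\to\R$ is \emph{pseudo-Lipschitz} if $|\psi(v)-\psi(v')|\le L(1+\|v\|+\|v'\|)\|v-v'\|$ for some $L$ and all $v,v'$.

\begin{definition}
A \emph{gaussian converging sequence} consists of deterministic vectors $x_0(N)\in\R^N$, $w(N)\in\R^n$ and matrices $A(N)\in\R^{n\times N}$ with iid $\normal(0,1/n)$ entries such that, as $N\to\infty$:
\begin{itemize}
\item[$(a)$] $n/N\to\delta\in(0,\infty)$;
\item[$(b)$] the empirical law of the entries of $x_0$ converges weakly to the law of a random variable $X_0$, and $\|x_0\|^2/N\to\E\{X_0^2\}<\infty$;
\item[$(c)$] $\sigma_N\equiv\|w\|/\sqrt n\to\sigma<\infty$.
\end{itemize}
\end{definition}

Every converging sequence of \cite{BM12} with gaussian matrices is of this type. We assume nothing about the joint law of the matrices for different $N$.

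\subsection{Main result}

\subsubsection{The scalar equations}

Let $Z\sim\normal(0,1)$ be independent of $X_0$, and consider the system
\begin{align}
\tau^2&=\sigma^2+\frac1\delta\,\E\big\{[\eta(X_0+\tau Z;\alpha\tau)-X_0]^2\big\},\label{eq:SE}\\
\lambda&=\alpha\tau\Big[1-\frac1\delta\,\prob\{|X_0+\tau Z|>\alpha\tau\}\Big].\label{eq:cal}
\end{align}
The following fact is known \cite{MM21}. A short proof is included in Appendix \ref{app:unique}.

\begin{proposition}\label{prop:unique}
For $\lambda,\sigma>0$, Eqs.~\eqref{eq:SE}, \eqref{eq:cal} have at most one solution $(\alpha,\tau)\in(0,\infty)^2$.
\end{proposition}

In \cite{BM12}, $\tau_*(\alpha)$ is defined by solving \eqref{eq:SE}, and $\alpha(\lambda)$ by then solving \eqref{eq:cal}. The pair $(\alpha(\lambda),\tau_*(\alpha(\lambda)))$ of that paper is therefore the pair $(\alpha_*,\tau_*)$ below.

\subsubsection{Main results}

We prove Theorem 1.5 of \cite{BM12} in the following form. Its hypothesis $\prob\{X_0\ne0\}>0$ is not needed.

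\begin{theorem}\label{thm:risk}
Consider a gaussian converging sequence with $\sigma>0$, and let $\lambda>0$. Then Eqs.~\eqref{eq:SE}, \eqref{eq:cal} have a unique solution $(\alpha_*,\tau_*)\in(0,\infty)^2$. Almost surely, for every pseudo-Lipschitz $\psi$,
\[
\lim_{N\to\infty}\frac1N\sum_{i=1}^N\psi(\hx_i,x_{0,i})
=\E\big\{\psi\big(\eta(X_0+\tau_*Z;\alpha_*\tau_*),X_0\big)\big\}.
\]
In particular, $\|\hx-x_0\|^2/N\to\delta(\tau_*^2-\sigma^2)$.
\end{theorem}

The theorem follows from an inequality in fixed dimensions. To each $x\in\R^N$ attach the deterministic quantities
\[
u=x-x_0,\qquad \gamma=\frac{\|u\|}{\sqrt n},\qquad \tau=\sqrt{\sigma_N^2+\gamma^2},\qquad S=\mathrm{supp}(x),\qquad k=|S|,
\]
and the random ones
\[
r_x=y-Ax=w-Au,\qquad \beta_x=\frac{\|r_x\|}{\sqrt n},\qquad m_x=A^*r_x .
\]
A hat denotes evaluation at $x=\hx$. Thus the optimality condition is $\hat m\in\lambda\,\partial\|\hx\|_1$. Define
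\[
\hat g=\frac{\hat u}{\hat\tau}+\frac{\hat m}{\hat\beta},\qquad
\hat\alpha=\frac{\lambda}{\hat\beta},\qquad
\hat\Delta=\sqrt{\hat\beta/\hat\tau}-\sqrt{1-\hat k/n}.
\]
These are almost surely well defined when $w\neq0$, by Lemma \ref{lem:generic} below. Since $x_0+\hat\tau\hat g-\hx=(\hat\tau/\hat\beta)\hat m$, Eq.~\eqref{eq:prox} and the definition of $\hat\tau$ give the exact relations
\begin{equation}\label{eq:exact}
\hx=\eta(x_0+\hat\tau\hat g;\hat\alpha\hat\tau),\qquad
\hat\tau^2=\sigma_N^2+\frac1n\|\hx-x_0\|^2 .
\end{equation}
It remains to show that $\hat g$ resembles a standard gaussian vector and that $\hat\Delta$ is small. The next theorem does both.

\begin{theorem}\label{thm:dom}
Let $n,N\ge3$, $\lambda>0$ and $K\ge1$. Fix $x_0\in\R^N$ and $w\in\R^n$ with $1/K\le\sigma_N\le K$, let $A$ have iid $\normal(0,1/n)$ entries, and put
\[
\cG_K=\big\{\|A\|\le K,\ \ 1/K<\hat\gamma<K,\ \ 1/K<\hat\beta<K\big\}.
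\]
Then, for every Borel set $B\subseteq\R^N$ and every $\eps\ge0$,
\[
\prob\big\{\cG_K,\ \hat g\in B,\ |\hat\Delta|\ge\eps\big\}\le Cn^2K^{16}\,e^{-n\eps^2}\int_B\phi_N(g)\,\de g .
\]
\end{theorem}

We only apply this bound when one of its last two factors is exponentially small. We can therefore afford $K=N^2$, and very crude estimates suffice to verify $\cG_K$.

\subsection{Related work}

The LASSO is due to \cite{Tib96,CD95}, and Eqs.~\eqref{eq:SE}, \eqref{eq:cal} to \cite{DMM09,DMM11}. The proof in \cite{BM12} starts from the state evolution theorem for approximate message passing (AMP) \cite{BM11}. It extends that theorem to pairs of iterations, and bounds the singular values of adaptively chosen submatrices of $A$ to show that AMP approaches $\hx$. We neither use nor reprove this statement about the algorithm.

The simplest earlier route that we know goes through Gordon's min-max inequality \cite{Gor85}. It was developed in \cite{Sto13,TOH15,TAH18}, and gives the empirical law of the LASSO in \cite{MM21,CMW23}. One writes the LASSO as a saddle point problem on compact sets, applies Gordon's inequality to this problem and to its dual, and reduces the resulting auxiliary problem to a scalar one. Since only optimal values are compared, one must also prove that near-minimizers of the auxiliary problem are close to its minimizer. Theorem \ref{thm:dom} replaces all of these steps, including Gordon's inequality, by polar coordinates, Gram--Schmidt and two Jacobians. On the other hand, the comparison method covers general convex losses and penalties, whereas our determinant calculation uses the special form of the LASSO. Related results have been obtained by leave-one-out arguments \cite{EK18} and by Stein's formula \cite{BZ23}.

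Our argument is a first moment calculation of Kac--Rice type \cite{AW09}. The closest work in strategy is that of Asgari, Montanari and Saeed \cite{AMS25}, which builds on \cite{MBB20}. They derive sharp asymptotics for smooth convex empirical risks from the Kac--Rice formula, by way of the limiting spectrum of the Hessian and a rate function on probability measures. The closest work on the LASSO is that of Zhou \cite{Zho14}, who inverted the optimality conditions to find the joint density of the estimate and its subgradient, given the design, under random noise. The Jacobian $\det(A_S^*A_S)$ appears there. First moment calculations over affine pieces also occur in \cite{DT09} for noiseless $\ell_1$ minimization, and in \cite{WDJ26} for nonsmooth landscapes. The map $F$ of Section \ref{sec:dom} is a normal map in the sense of \cite{Rob92}.

The vector $x_0+\hat\tau\hat g$ is a version of the debiased LASSO, whose empirical law is studied in \cite{MM21,CMW23}. Malik and Hassibi \cite{MH26} read a vector similar to $\hat g$ off the optimality conditions, and take its gaussianity as an assumption. To our knowledge, Theorem \ref{thm:dom} and the resulting proof of Theorem \ref{thm:risk} are new.

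\section{A density bound and proof of the main results}

We need two routine facts about the minimizer. The first is well known, see \cite{Tib13,BZ23}. They are proved in Sections \ref{sec:generic} and \ref{sec:crude}.

\begin{lemma}\label{lem:generic}
Let $w\ne0$. Almost surely $\hx$ is unique, $\hat\beta>0$, the columns of $A_{\hat S}$ are linearly independent (so $\hat k\le n$), and $|\hat m_j|<\lambda$ for all $j\notin\hat S$.
\end{lemma}

\begin{lemma}\label{lem:crude}
Under the hypotheses of Theorem \ref{thm:risk}, almost surely $\limsup_N\hat\beta<\infty$ and $\cG_{N^2}$ holds for all large $N$.
\end{lemma}

\subsection{Theorem \ref{thm:dom} implies Theorem \ref{thm:risk}}

The textbook facts used here are stated in Appendix \ref{app:ref}.

\medskip\noindent\emph{Step 1: the law of large numbers.}
Apply Theorem \ref{thm:dom} with $K=N^2$, together with Lemma \ref{lem:crude} and Borel--Cantelli. The choice $B=\R^N$ shows that $\hat\Delta\to0$ almost surely. As $0\le\hat k\le n$, this gives
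\begin{equation}\label{eq:df}
\hat\beta/\hat\tau-(1-\hat k/n)\to0 .
\end{equation}
The choice $\eps=0$ shows that if the sets $B_N$ have exponentially small gaussian measure, then almost surely $\hat g\notin B_N$ for all large $N$. By Hoeffding's inequality and the chi-square tail bound, this applies to
\[
B_N=\Big\{g:\ \Big|\frac1N\sum_{i=1}^N\big[f(x_{0,i},g_i)-\E f(x_{0,i},Z)\big]\Big|+\Big|\frac{\|g\|^2}{N}-1\Big|>\zeta\Big\}
\]
for any bounded continuous $f$ and $\zeta>0$. Also $N^{-1}\sum_i\E f(x_{0,i},Z)\to\E f(X_0,Z)$. Let $\zeta$ be rational and let $f$ range over a countable convergence-determining class. Then almost surely the empirical law of the pairs $(x_{0,i},\hat g_i)$ converges to the law of $(X_0,Z)$, weakly and in second moment.

Fix a realization for which this convergence, Eqs.~\eqref{eq:exact}, \eqref{eq:df} and $\limsup\hat\beta<\infty$ all hold. On an auxiliary probability space, take pairs $(X_N,Z_N)$ that have these empirical laws and converge to $(X_0,Z)$ in $L^2$. In the next two steps, $\prob$ and $\E$ refer to that space.

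\medskip\noindent\emph{Step 2: the scalar equations.}
Put $\hat t=1/\hat\tau\le1/\sigma_N$. By Eq.~\eqref{eq:exact} and the homogeneity of $\eta$,
\begin{equation}\label{eq:finite}
\frac{\hat k}{N}=\prob\{|\hat tX_N+Z_N|>\hat\alpha\},\qquad
1=\sigma_N^2\hat t^2+\frac Nn\,\E\big\{[\eta(\hat tX_N+Z_N;\hat\alpha)-\hat tX_N]^2\big\}.
\end{equation}
Let $(t,\alpha)\in[0,1/\sigma]\times[0,\infty]$ be any limit point of $(\hat t,\hat\alpha)$. Since $\hat\beta$ is bounded, $\alpha>0$. The variable $tX_0+Z$ has no atoms, and $\hat\beta/\hat\tau=\lambda\hat t/\hat\alpha$. Hence Eq.~\eqref{eq:df} and the first identity in \eqref{eq:finite} yield
\begin{equation}\label{eq:lim1}
\frac{\lambda t}{\alpha}=1-\frac1\delta\,\prob\{|tX_0+Z|>\alpha\}.
\end{equation}
For $\alpha=\infty$ this would read $0=1$. So $\alpha$ is finite, and the second identity yields
\begin{equation}\label{eq:lim2}
1=\sigma^2t^2+\frac1\delta\,\E\big\{[\eta(tX_0+Z;\alpha)-tX_0]^2\big\}.
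\end{equation}
For $t=0$ these two equations would give $\E\{\eta(Z;\alpha)^2\}=\delta=\prob\{|Z|>\alpha\}$. This is impossible, because $\alpha>0$ and integration by parts give
\[
\E\{\eta(Z;\alpha)^2\}<\E\{Z\,\eta(Z;\alpha)\}=\prob\{|Z|>\alpha\}.
\]
So $t>0$, and Eqs.~\eqref{eq:lim2}, \eqref{eq:lim1} are Eqs.~\eqref{eq:SE}, \eqref{eq:cal} with $\tau=1/t$. A solution therefore exists. By Proposition \ref{prop:unique} all limit points coincide, and $(\hat\alpha,\hat\tau)\to(\alpha_*,\tau_*)$.

\medskip\noindent\emph{Step 3: conclusion.}
By Eq.~\eqref{eq:exact}, the law of $V_N=(\eta(X_N+\hat\tau Z_N;\hat\alpha\hat\tau),X_N)$ is the empirical law of the pairs $(\hx_i,x_{0,i})$. Since $\eta$ is Lipschitz, $V_N$ converges in $L^2$ to $V=(\eta(X_0+\tau_*Z;\alpha_*\tau_*),X_0)$. By Cauchy--Schwarz,
\[
|\E\psi(V_N)-\E\psi(V)|\le L\big(1+\|V_N\|_{L^2}+\|V\|_{L^2}\big)\|V_N-V\|_{L^2}\to0 .
\]
This proves Theorem \ref{thm:risk}.\qed

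\subsection{Proof of Theorem \ref{thm:dom}}\label{sec:dom}

We use two estimates at a \emph{fixed} point $x\ne x_0$. Neither involves the optimization problem. Their proofs are in Sections \ref{sec:density} and \ref{sec:det}.

\begin{lemma}\label{lem:density}
The pair $(\beta_x,m_x)$ has a density on $(0,\infty)\times\R^N$ that is at most
\[
p_x(\beta,m)\equiv C\sqrt n\,\frac{\tau^3}{\sigma_N\gamma^2\beta}\;\big(be^{1-b}\big)^n\,\beta^{-N}\,
\phi_N\Big(\frac u\tau+\frac m\beta\Big),\qquad b\equiv\frac\beta\tau .
\]
\end{lemma}

\begin{lemma}\label{lem:det}
If $k\le n$, then (with the empty determinant equal to $1$)
\[
\E\big\{\det(A_S^*A_S)\,\ind_{\{\|A\|\le K\}}\,\big|\,r_x,m_x\big\}\le d_k\equiv nK^4\,\frac{n!}{(n-k)!\,n^k}.
\]
\end{lemma}

\noindent\emph{Step 1: the law of the minimizer.}
For $\xi\in\R^N$ put $x=\eta(\xi;\lambda)$ and $\mu=\xi-x$. By Eq.~\eqref{eq:prox}, this parametrizes the pairs $(x,\mu)$ with $\mu\in\lambda\,\partial\|x\|_1$. We regard $x,\mu,u,\gamma,\tau,S,k$ as functions of $\xi$. The point $\hat\xi=\hx+\hat m$ is a zero of
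\[
F(\xi)=m_x-\mu=A^*(y-Ax)-\mu .
\]
The hyperplanes $\xi_i=\pm\lambda$ cut $\R^N$ into $3^N$ open cells. On each cell $S$ is constant, and $F$ is affine with derivative
\[
-\begin{pmatrix}A_S^*A_S&0\\ A_{S^c}^*A_S&I\end{pmatrix}.
\]
By Lemma \ref{lem:generic}, almost surely $\hat\xi$ lies in an open cell on which $\det(A_S^*A_S)>0$.

Let $D$ be the open set of pairs $(\xi,\beta)$ such that $\xi$ lies in an open cell, $k\le n$, and $\gamma,\beta\in(1/K,K)$. Almost surely on $\cG_K$ we have $(\hat\xi,\hat\beta)\in D$. Let $f\ge0$ be continuous with compact support in $D$. Almost surely, along a fixed sequence $h\downarrow0$,
\[
f(\hat\xi,\hat\beta)\le\liminf_{h\to0}\frac1{(2h)^N}\int_{\R^N}f(\xi,\beta_x)\,\det(A_S^*A_S)\,\ind_{\{\|m_x-\mu\|_\infty\le h\}}\,\de\xi .
\]
Indeed, for small $h$ the part of $\{\|F\|_\infty\le h\}$ in the cell of $\hat\xi$ is a parallelepiped of volume $(2h)^N/\det(A_S^*A_S)$ that shrinks to $\hat\xi$. The other cells contribute non-negative terms.

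Multiply by $\ind_{\{\|A\|\le K\}}$ and take expectations. Use Fatou's lemma and Tonelli's theorem, and then, for each fixed $\xi$, Lemmas \ref{lem:det} and \ref{lem:density}. This gives
\begin{align*}
\E\big\{f(\hat\xi,\hat\beta)\,\ind_{\cG_K}\big\}
&\le\liminf_{h\to0}\int_Df(\xi,\beta)\,d_k\,\Big[\frac1{(2h)^N}\int_{\|m-\mu\|_\infty\le h}p_x(\beta,m)\,\de m\Big]\de\xi\,\de\beta\\
&=\int_Df(\xi,\beta)\,d_k\,p_x(\beta,\mu)\,\de\xi\,\de\beta .
\end{align*}
The equality holds because $(\xi,\beta,m)\mapsto p_x(\beta,m)$ is continuous on $D\times\R^N$ and $f$ has compact support. As $f$ is arbitrary, the law of $(\hat\xi,\hat\beta)$ restricted to the event $\cG_K$ has density at most $d_k\,p_x(\beta,\mu)$ on $D$.

\medskip\noindent\emph{Step 2: a change of variables.}
Fix $\beta>0$ and consider the map
\[
\xi\mapsto g=\frac u\tau+\frac\mu\beta ,
\]
which takes the value $\hat g$ when $(\xi,\beta)=(\hat\xi,\hat\beta)$. This map is injective. Indeed, $u/\tau$ is the gradient of $x\mapsto n\tau$, which is strictly convex because $\sigma_N>0$. So $x$ is the unique minimizer of $x\mapsto n\tau+(\lambda/\beta)\|x\|_1-g^*x$. Thus $g$ determines $x$, and hence $\mu$ and $\xi$.

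On a cell, $g_S$ depends only on $\xi_S$, and
\[
\frac{\partial g_S}{\partial\xi_S}=\frac1\tau\Big(I-\frac{u_Su_S^*}{n\tau^2}\Big),\qquad
\frac{\partial g_{S^c}}{\partial\xi_{S^c}}=\frac1\beta\,I .
\]
The Jacobian determinant is therefore
\begin{equation}\label{eq:J}
J=\tau^{-k}\beta^{-(N-k)}\Big(1-\frac{\|u_S\|^2}{n\tau^2}\Big)\ \ge\ \beta^{-N}b^k\,\frac{\sigma_N^2}{\tau^2}.
\end{equation}

\noindent\emph{Step 3: collecting the factors.}
Use Eq.~\eqref{eq:J} to eliminate $\beta^{-N}$ from $p_x$. On $D$ we obtain
\[
d_k\,p_x(\beta,\mu)\le Cn^{3/2}\cdot\frac{K^4\tau^5}{\sigma_N^3\gamma^2\beta}\cdot\frac{n!\,e^n}{n^n}\cdot
\frac{(nb)^{n-k}e^{-nb}}{(n-k)!}\cdot\phi_N(g)\,J .
\]
The first fraction is at most $CK^{15}$, since $\tau\le2K$. The second is at most $C\sqrt n$, by Stirling's formula. The third is a Poisson probability. For $v>0$ and an integer $j\ge1$, the bounds $j!\ge(j/e)^j$ and $\log z\le z-1$ give
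\[
\frac{v^je^{-v}}{j!}\le\exp\Big(j-v+2j\log\sqrt{v/j}\Big)\le e^{-(\sqrt v-\sqrt j)^2},
\]
and the two outer terms are equal for $j=0$. With $\Delta=\sqrt b-\sqrt{1-k/n}$, we conclude that
\[
d_k\,p_x(\beta,\mu)\le Cn^2K^{15}\,e^{-n\Delta^2}\,\phi_N(g)\,J .
\]
Integrate over $\{(\xi,\beta)\in D:\ g\in B,\ |\Delta|\ge\eps\}$. For each $\beta$, Step 2 bounds the integral of $\phi_N(g)J$ in $\xi$ by $\int_B\phi_N$. The integral in $\beta$ contributes a factor of at most $K$. This proves Theorem \ref{thm:dom}.\qed

\section{Proofs of auxiliary lemmas}

In Sections \ref{sec:density} and \ref{sec:det} the point $x\neq x_0$ is fixed, and we drop the subscript $x$. We write $P_v^\perp$ for the orthogonal projector onto $v^\perp$. Both proofs start from the fact that $r=w-Au\sim\normal(w,\gamma^2I_n)$ is independent of $AP_u^\perp$.

\subsection{Proof of Lemma \ref{lem:density}}\label{sec:density}

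Let $c$ be the cosine of the angle between $r$ and $w$, and put
\[
a=\frac{\sigma_Nc-\beta}{\gamma},\qquad s=(1-c^2)\,\frac{\tau^2}{\gamma^2}.
\]
Then
\[
\frac{\|r-w\|^2}{n\gamma^2}=a^2+\frac{\sigma_N^2(1-c^2)}{\gamma^2}=a^2+c^2+s-1 .
\]
In polar coordinates with axis $w$, the density of $(\beta,c)$ is therefore
\begin{align}
&\kappa_n\,\gamma^{-n}\beta^{n-1}(1-c^2)^{(n-3)/2}\,e^{-n(a^2+c^2+s-1)/2}\nonumber\\
&\qquad=\kappa_n\,\frac{\tau^2}{\gamma^3}\,b^{n-1}\,e^{-n(a^2+c^2)/2}\,\Big[s^{(n-3)/2}e^{-n(s-1)/2}\Big].\label{eq:polar}
\end{align}
Here $\kappa_n=2\pi^{-1/2}(n/2)^{n/2}/\Gamma(\frac{n-1}2)\le Cn\,e^{n/2}$, by Stirling's formula. The bracket is at most $e^{3/2}$, since $0\le s\le e^{s-1}$.

The component of $m$ along $u$ is
\begin{equation}\label{eq:par}
\frac{u^*m}{\|u\|}=\frac{(w-r)^*r}{\sqrt n\,\gamma}=\sqrt n\,\beta a .
\end{equation}
For fixed $\beta$ this is affine in $c$, with slope $\sqrt n\,\beta\sigma_N/\gamma$. Given $r$, the remaining part $P_u^\perp m=(AP_u^\perp)^*r$ is $\normal(0,\beta^2I)$ on $u^\perp$. Divide \eqref{eq:polar} by the slope and multiply by this gaussian density. Since $na^2+\|P_u^\perp m\|^2/\beta^2=\|m\|^2/\beta^2$, the density of $(\beta,m)$ is at most
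\begin{equation}\label{eq:pre}
C\sqrt n\,\frac{\tau^2}{\sigma_N\gamma^2}\;b^{n-1}\,e^{n(1-c^2)/2}\,\beta^{-N}\phi_N(m/\beta).
\end{equation}
Here $c$ is determined from $(\beta,m)$ by Eq.~\eqref{eq:par}, and the density vanishes when $|c|>1$.

Finally we complete the square. From $u^*m=n\beta(\sigma_Nc-\beta)$ and $\gamma^2=\tau^2-\sigma_N^2$,
\[
\frac1n\Big\|\frac u\tau+\frac m\beta\Big\|^2-\frac1n\Big\|\frac m\beta\Big\|^2
=1-\frac{\sigma_N^2}{\tau^2}+\frac{2\sigma_Nc}{\tau}-2b\ \le\ 1+c^2-2b .
\]
Equivalently, $e^{n(1-c^2)/2}\phi_N(m/\beta)\le e^{n(1-b)}\phi_N(u/\tau+m/\beta)$. Substituting this in \eqref{eq:pre} proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:det}}\label{sec:det}

Given $r$, the vector $m$ is a function of $r^*AP_u^\perp$, by Eq.~\eqref{eq:par}. It is therefore conditionally independent of the gaussian matrix $P_r^\perp AP_u^\perp$.

Condition on $(r,m)$. Choose an orthonormal basis $v_1,\dots,v_k$ of the vectors supported on $S$, with $v_i$ orthogonal to both $u$ and $m$ for $i\le k-2$. For these indices $r^*Av_i=m^*v_i=0$, so $Av_i=P_r^\perp AP_u^\perp v_i$. These vectors are thus independent and $\normal(0,I/n)$ on the $(n-1)$-dimensional space $r^\perp$. By Gram--Schmidt,
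\[
\det(A_S^*A_S)=\prod_{i=1}^k\mathrm{dist}\big(Av_i,\ \mathrm{span}(Av_1,\dots,Av_{i-1})\big)^2 .
\]
For $i\le k-2$, the $i$-th factor has mean $(n-i)/n$ given the preceding vectors. There are at most two other factors, and each is at most $K^2$ when $\|A\|\le K$. Since $k\le n$, the conditional expectation in the lemma is at most
\[
K^4\prod_{i=1}^{k-2}\Big(1-\frac in\Big)\le nK^4\prod_{i=0}^{k-1}\Big(1-\frac in\Big)=d_k ,
\]
as claimed.\qed

\subsection{Proof of Lemma \ref{lem:generic}}\label{sec:generic}

Take a minimizer $x$ with minimal support $S$. Then $A_S$ is injective. Otherwise, moving $x$ along a null vector of $A_S$ changes $\cost$ affinely, and hence not at all, until a coordinate vanishes. This contradicts minimality.

With $s=\mathrm{sign}(x_S)$, the optimality condition gives $x_S=(A_S^*A_S)^{-1}(A_S^*y-\lambda s)$. For $j\notin S$, the $j$-th entry of $m_x$ is then
\[
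A_j^*\big[y-A_S(A_S^*A_S)^{-1}(A_S^*y-\lambda s)\big],\qquad y=Ax_0+w .
\]
For each of the finitely many triples $(S,s,j)$, this is a rational function of $A$ that vanishes when the column $A_j$ does. It therefore equals $\pm\lambda$ only on a null set. So almost surely $|(m_x)_j|<\lambda$ for all $j\notin S$.

By strict convexity of the squared norm, all minimizers have the same residual. They are therefore all supported on $S$, and they coincide because $A_S$ is injective. Finally, $\hat\beta=0$ would force $\hat m=0$, then $\hx=0$, and then $y=0$. This has probability zero when $w\ne0$.\qed

\subsection{Proof of Lemma \ref{lem:crude}}\label{sec:crude}

We have $n\sum_{ij}A_{ij}^2\sim\chi^2_{nN}$, $A^*w\sim\normal(0,\sigma_N^2I_N)$ and $y\sim\normal(w,n^{-1}\|x_0\|^2I_n)$. By gaussian and chi-square tail bounds and Borel--Cantelli, almost surely $\|y\|^2/n\to\sigma^2+\E\{X_0^2\}/\delta>0$ and, for all large $N$,
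\[
\|A\|^2\le2N,\qquad \|A^*w\|_\infty\ge2\lambda .
\]

For the upper bounds, $\cost(\hx)\le\cost(0)$ gives $\|\hat r\|\le\|y\|$ and $\|\hx\|_1\le\|y\|^2/(2\lambda)$. Hence $\hat\beta=O(1)$ and $\hat\gamma=O(\sqrt N)$.

For the lower bounds, either $\hx=0$ and $\hat r=y$, or else $\lambda=\|A^*\hat r\|_\infty\le\sqrt{2N}\,\|\hat r\|$. Also, $A^*w=\hat m+A^*A\hat u$ gives $2\lambda\le\lambda+2N\|\hat u\|$. Hence $1/\hat\beta=O(N)$ and $1/\hat\gamma=O(N^{3/2})$.\qed

\appendix

\section{Proof of Proposition \ref{prop:unique}}\label{app:unique}

The idea of using convexity in $L^2$ is taken from \cite{CMW23}. We only need the monotonicity of the subgradient. Given two solutions $(\alpha_i,\tau_i)$, $i=1,2$, put
\[
\beta_i=\frac{\lambda}{\alpha_i},\qquad U_i=\eta(X_0+\tau_iZ;\alpha_i\tau_i)-X_0,\qquad M_i=\beta_i\Big(Z-\frac{U_i}{\tau_i}\Big).
\]
By Eq.~\eqref{eq:prox}, $M_i$ is a subgradient of $\lambda|\cdot|$ at $X_0+U_i$, so $(M_1-M_2)(U_1-U_2)\ge0$. Integration by parts and Eq.~\eqref{eq:cal} give $\E\{ZU_i\}=\delta(\tau_i-\beta_i)$. By Eq.~\eqref{eq:SE}, the vector $(\sigma,U_i/\sqrt\delta)\in\R\oplus L^2$ has norm $\tau_i$. Let $q=\sigma^2+\E\{U_1U_2\}/\delta\le\tau_1\tau_2$ be the scalar product of these two vectors. Expanding,
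\begin{align*}
0\le\frac1\delta\,\E\{(M_1-M_2)(U_1-U_2)\}
&=(\beta_1-\beta_2)(\tau_1-\beta_1-\tau_2+\beta_2)-\sum_{i=1}^2\frac{\beta_i}{\tau_i}(\tau_i^2-q)\\
&=-(\beta_1-\beta_2)^2-\Big(\frac{\beta_1}{\tau_1}+\frac{\beta_2}{\tau_2}\Big)(\tau_1\tau_2-q).
\end{align*}
Hence $\beta_1=\beta_2$, that is $\alpha_1=\alpha_2$, and $q=\tau_1\tau_2$. The two vectors are then proportional. They share the first coordinate $\sigma>0$, so they are equal and $\tau_1=\tau_2$.\qed

\section{Standard facts}\label{app:ref}

Besides basic measure theory and Stirling's formula, we have used the following.
\begin{itemize}
\item \emph{Tail bounds.} If $Y_1,\dots,Y_d\in[-1,1]$ are independent, then $\prob\{|\sum_i(Y_i-\E Y_i)|\ge d\zeta\}\le2e^{-d\zeta^2/2}$ for $\zeta>0$ (Hoeffding). Also $\prob\{|Z|\ge\zeta\}\le2e^{-\zeta^2/2}$, and $\prob\{|\chi_d^2-d|\ge d\zeta\}\le2e^{-d\zeta^2/8}$ for $0<\zeta<1$.
\item \emph{Integration by parts.} If $f$ is Lipschitz, then $\E\{Zf(Z)\}=\E\{f'(Z)\}$.
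\item \emph{Coupling.} Suppose probability measures $\nu_N$ on $\R^2$ converge weakly to $\nu$, and $\int\|v\|^2\de\nu_N\to\int\|v\|^2\de\nu<\infty$. Then there are $V_N\sim\nu_N$ and $V\sim\nu$ on one probability space with $V_N\to V$ in $L^2$. Indeed, Skorokhod's theorem gives almost sure convergence, and convergence of the norms upgrades it to $L^2$.
\end{itemize}

\end{document}
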